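\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\supp}{{\sf supp}}
\newcommand{\val}{{\sf val}}
\newcommand{\tr}{{\sf T}}

\begin{document}
\pagestyle{empty}

\title{On the Nonexistence of a Unique Maximal $K_{d+2}$-Matroid via MDS Codes With Prescribed Supports}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $K_{d+2}$-matroid is a matroid on the edges of a complete graph in which every copy of $K_{d+2}$ is a circuit. The generic $d$-dimensional rigidity matroid is the basic example. Clinch, Jackson, and Tanigawa (Discrete Analysis'22) proved that the generic cofactor matroid is the unique maximal $K_{d+2}$-matroid when $d=3$. Strengthening conjectures of Graver and Whiteley, they conjectured the same for every $d$. We disprove their conjecture, and show that no other matroid can replace the cofactor matroid in it: for all sufficiently large $d$ and all $n\ge 19d$, there is no unique maximal $K_{d+2}$-matroid on $K_n$. It also follows that their combinatorial rank formula does not extend to high dimensions. The counterexample is built on the lattice of subcodes of a Reed-Solomon code, and its analysis rests on the Hall-type MDS Condition of Dau, Song, and Yuen (ISIT'14).
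\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{A Conjecture on Maximal Matroids}

A generic bar-joint framework on $n\ge d+2$ vertices is rigid in $\R^d$ exactly when its edges span the generic rigidity matroid $\mathcal R_d$ on $E(K_n)$. Describing this matroid combinatorially is the central problem of rigidity theory. One approach, due to Graver~\cite{Graver}, is to look for the freest matroid that shares its simplest properties.

A matroid on $E(K_n)$ is a \emph{$K_{d+2}$-matroid} if every copy of $K_{d+2}$ is a circuit. Its rank is then at most $dn-\binom{d+1}{2}$. When equality holds it is an \emph{abstract $d$-rigidity matroid} (this is Nguyen's form~\cite{Nguyen} of Graver's definition). Examples are $\mathcal R_d$ and the generic $C^{d-2}_{d-1}$-cofactor matroid of spline theory~\cite{Whiteley}. Matroids are compared in the \emph{weak order}: $M\preceq M'$ if every independent set of $M$ is independent in $M'$.

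Graver conjectured that there is a unique maximal abstract $d$-rigidity matroid, and that it is $\mathcal R_d$. The second assertion fails for $d\ge4$, and Whiteley~\cite{Whiteley} proposed the cofactor matroid instead. Clinch, Jackson, and Tanigawa~\cite{CJT1,CJT2} proved Whiteley's conjecture for $d=3$. Their proof makes no use of the condition on the rank, and they conjectured that this condition is superfluous in every dimension (Fig.~\ref{fig:conj}; see also~\cite{JT,JT2}). For $d\le3$ the conjecture holds, and it comes with a combinatorial formula for the rank function~\cite{CJT2}.

\begin{figure}[htb]
\centering
\fbox{\parbox{3.2in}{
\centerline{\bf $K_{d+2}$-Maximality Conjecture}
For all $d\ge1$ and $n\ge d+2$, the poset of $K_{d+2}$-matroids on $E(K_n)$ has a unique maximal element, namely the generic $C^{d-2}_{d-1}$-cofactor matroid.}}
\caption{The conjecture of Clinch, Jackson, and Tanigawa}
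\label{fig:conj}
\end{figure}

\subsection{Related Problems}

\textbf{Matroids With Prescribed Circuits.}
Sitharam and Vince~\cite{SV} and Jackson and Tanigawa~\cite{JT} studied the same question with other graphs in place of $K_{d+2}$. Uniqueness fails for some graphs, for instance for the $5$-cycle by an example of Pap (see~\cite{JT}). Jackson and Tanigawa~\cite{JT2} verified Graver's conjecture for $n\le d+6$.

\textbf{Recent Counterexamples.}
The closest earlier work is by Bulavka and Tancer~\cite{BT} and by Tyomkyn~\cite{Tyomkyn}. The first paper refutes two conjectures of~\cite{JT} in which a complete bipartite graph is prescribed to be a circuit along with $K_{d+2}$. The second shows that generic tensor product and hyperconnectivity matroids need not be maximal in their respective classes. These results concern other posets and other candidates than those of Fig.~\ref{fig:conj}.

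\textbf{MDS Codes With Prescribed Supports.}
Dau, Song, and Yuen~\cite{DSY} isolated a Hall-type \emph{MDS Condition} on the supports of the rows of a generator matrix. They shrank the supports to minimum size, wrote each row as a product of linear factors, and so reduced the existence of a suitable Reed-Solomon code to the nonvanishing of one determinant. The nonvanishing was proved by Lovett~\cite{Lovett} and by Yildiz and Hassibi~\cite{YH}. Codes enter rigidity theory through the duality of Brakensiek \emph{et al.}~\cite{BDGGL}, by which the stresses of Kalai's hyperconnectivity matroid~\cite{Kalai} form the exterior square of a code. Reed-Solomon codes correspond to points on the moment curve, the case studied by Crespo Ruiz and Santos~\cite{CRS}.

\subsection{Our Contribution}

We show that both assertions of the conjecture are false.

\begin{theorem}
\label{thm:main}
Let $d\ge2^{418}$ and $n\ge19d$. There is a $K_{d+2}$-matroid $M$ on $E(K_n)$ with an independent set that is dependent in every abstract $d$-rigidity matroid on $E(K_n)$. Consequently, the $K_{d+2}$-matroids on $E(K_n)$ have no unique maximal element.
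\end{theorem}

We deduce in the Appendix that, for these $d$ and $n$, the formula of~\cite{CJT2} is not the rank function of any matroid. We have made no attempt to lower the threshold on $d$. The matroid $M$ is not an abstract $d$-rigidity matroid, so the theorem does not decide the uniqueness conjectures of Graver and Whiteley within that smaller class. It shows that any proof of them has to use the condition on the rank.

\subsection{Definitions and Notation}

Let $[n]=\{1,\ldots,n\}$ be the vertex set of $K_n$. For $Y\subseteq[n]$ let $E(Y)$ be the set of all edges inside $Y$. Graphs are identified with their edge sets.

The \emph{nullity} of a set $F$ in a matroid with rank function $r$ is $\nu(F)=|F|-r(F)$. By the rank axioms, an integer-valued function $\nu$ is the nullity function of a matroid if and only if $\nu(\varnothing)=0$, adding one element increases $\nu$ by $0$ or $1$, and $\nu$ is \emph{supermodular}:
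\[
\nu(F\cup F')+\nu(F\cap F')\ge\nu(F)+\nu(F').
\]
For functions of subspaces, supermodularity and submodularity are defined with sums in place of unions.

Fix real numbers $\alpha_1,\ldots,\alpha_n$ that are algebraically independent over $\mathbb Q$. Put $D={\sf diag}(\alpha_1,\ldots,\alpha_n)$ and $g_Y(x)=\prod_{h\in Y}(x-\alpha_h)$. Let $\C_j(Y)$ be the space of all $u\in\R^n$ with $\supp(u)\subseteq Y$ and
\[
\sum_{h}u_h\alpha_h^i=0\qquad(0\le i<j).
\]
If $|Y|>j$, this is a generalized Reed-Solomon code of dimension $|Y|-j$ and minimum distance $j+1$. Otherwise it is zero. We write $\C_j=\C_j([n])$. For a set $K$ of $d+2$ vertices, let $z_K$ span the line $\C_{d+1}(K)$. Its support is $K$, and therefore
\begin{equation}
\label{eq:string}
\C_{d+2-i}(K)=\langle z_K,Dz_K,\ldots,D^{i-1}z_K\rangle
\end{equation}
for $1\le i\le d+2$.

For a subspace $U\subseteq\R^n$, let $\Lambda^2U$ be the space of skew-symmetric $n\times n$ matrices whose rows lie in $U$. It has dimension $\binom{\dim U}{2}$. For a graph $F$, let $S_j(F)$ be the space of all $\omega\in\Lambda^2\C_j$ with $\omega_{hh'}=0$ whenever $hh'\notin F$. Its elements are the \emph{stresses} of $F$. Note that $S_j(E(Y))=\Lambda^2\C_j(Y)$.

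Section~\ref{sec:tools} contains the facts on Reed-Solomon codes that we need. The counterexample is constructed in Section~\ref{sec:main}, and Section~\ref{sec:conclusion} lists what remains open.

\section{Subcodes and Stresses With Prescribed Supports}
\label{sec:tools}

We begin with the GM-MDS theorem. Part (a) is the generalized Hall theorem~\cite[Theorem 2]{DSY}. Part (b) is the nonvanishing of the determinant of~\cite{DSY}, proved in~\cite{Lovett,YH}.

\begin{theorem}[GM-MDS theorem]
\label{thm:gmmds}
Let $R_1,\ldots,R_{n-j}\subseteq[n]$ satisfy the MDS Condition, that is, $|\cup_{i\in I}R_i|\ge j+|I|$ for every nonempty $I\subseteq[n-j]$.
\begin{itemize}
\item[(a)] There are subsets $R'_i\subseteq R_i$ of size $j+1$ that still satisfy the MDS Condition.
\item[(b)] For such subsets, the $n-j$ lines $\C_j(R'_i)$ are linearly independent.
\end{itemize}
\end{theorem}

We use it in the following well-known form.

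\begin{lemma}
\label{lem:direct}
Let $Y_1,\ldots,Y_s\subseteq[n]$ each have more than $j$ elements. Suppose that
\begin{equation}
\label{eq:mds}
|\cup_{i\in I}Y_i|-j\ \ge\ \sum_{i\in I}(|Y_i|-j)
\end{equation}
for every nonempty $I\subseteq[s]$. Then the sum of the spaces $\C_j(Y_i)$ is direct.
\end{lemma}
\begin{proof}
List each $Y_i$ exactly $|Y_i|-j$ times, and add copies of $[n]$ until the list has $n-j$ members. By~(\ref{eq:mds}) the list satisfies the MDS Condition. Theorem~\ref{thm:gmmds} gives a basis of $\C_j$ that contains disjoint bases of all the $\C_j(Y_i)$.
\end{proof}

The next lemma says that a long ring of cliques has no stresses beyond those of its cliques. The argument follows the usual analysis of a ring of hinged bodies (cf.~\cite{Whiteley}). The required general position is obtained, as in~\cite{DSY}, from a determinant of products of linear factors.

\begin{lemma}
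\label{lem:ring}
Let $A,X_1,\ldots,X_L\subseteq[n]$ be pairwise disjoint, where $L\ge10$ and indices are taken modulo $L$. Suppose that $\kappa=j-|A|\ge5$ and that $|X_i|\le3\lfloor\kappa/5\rfloor$ for all $i$. Put $Y_i=A\cup X_i\cup X_{i+1}$. Then
\[
S_j\big(\cup_iE(Y_i)\big)=\sum_i\Lambda^2\C_j(Y_i).
\]
\end{lemma}
\begin{proof}
Let $\Pi\cong\R^\kappa$ be the space of polynomials of degree less than $\kappa$. Let $\Pi_i\subseteq\Pi$ consist of the multiples of $g_{X_i}$.

\smallskip
\noindent\textbf{Claim:} A bilinear form on $\Pi$ that vanishes on $\Pi_i\times\Pi_i$ for every $i$ is zero.
\smallskip

We must show that the tensors $x^ag_{X_i}\otimes x^bg_{X_i}$, with $0\le a,b<\kappa-|X_i|$, span $\Pi\otimes\Pi$. Their coefficients are integer polynomials in the $\alpha_h$. It is thus enough to find one specialization of the $\alpha_h$ for which they span.

Split $\kappa$ distinct numbers into five classes, each of size at least $\lfloor\kappa/5\rfloor$, and number the ten pairs of classes from $1$ to $10$. For $i\le10$, send the $\alpha_h$ with $h\in X_i$ to distinct numbers in the three classes outside the $i$th pair. Consider the Lagrange basis of $\Pi$ for our $\kappa$ numbers. The specialized space $\Pi_i$ contains the Lagrange polynomials of all numbers in the $i$th pair. Hence any two Lagrange polynomials lie in a common $\Pi_i$, which proves the claim.

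Next we remove $A$. Let $X=\cup_iX_i$, and let $P$ be the $\kappa\times|X|$ matrix with columns
\[
g_A(\alpha_h)\,(1,\alpha_h,\ldots,\alpha_h^{\kappa-1})^\tr,\qquad h\in X.
\]
Restriction to $X$ maps $\C_j(A\cup X)$ into $\ker P$. It is injective because $|A|\le j$, and it is onto by a comparison of dimensions. Under this isomorphism, $\C_j(Y_i)$ corresponds to the vectors of $\ker P$ supported in $X_i\cup X_{i+1}$.

So let $\omega$ be a skew-symmetric $X\times X$ matrix with $P\omega=0$, whose $X_i\times X_{i'}$ block $\omega_{i,i'}$ vanishes unless $i'\in\{i-1,i,i+1\}$. We have to write $\omega=\sum_i\omega^{(i)}$, where $\omega^{(i)}$ is skew-symmetric, is supported on $X_i\cup X_{i+1}$, and satisfies $P\omega^{(i)}=0$.

Let $P_i$ consist of the columns of $P$ indexed by $X_i$. These columns are linearly independent, and the left kernel of $P_i$ is $\Pi_i$. Put $Q_i=P_i\,\omega_{i,i+1}P_{i+1}^\tr$. Multiplying the $i$th block of $P\omega=0$ by $P_i^\tr$ gives
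\[
Q_{i-1}+P_i\,\omega_{i,i}P_i^\tr-Q_i^\tr=0 .
\]
Adding the transposed equation shows that $Q_i+Q_i^\tr$ does not depend on $i$. As a bilinear form, this matrix vanishes on $\Pi_i\times\Pi_i$ for every $i$, so it is zero by the claim.

Thus $Q_i$ is skew-symmetric, and its column space lies in those of both $P_i$ and $P_{i+1}$. Hence there are skew-symmetric matrices $\beta_i$ and $\beta'_i$ with
\[
Q_i=P_i\beta_iP_i^\tr=P_{i+1}\beta'_iP_{i+1}^\tr .
\]
On $X_i\cup X_{i+1}$ define
\[
\omega^{(i)}=\begin{pmatrix}-\beta_i&\omega_{i,i+1}\\ \omega_{i+1,i}&-\beta'_i\end{pmatrix}.
\]
The two blocks of $P\omega^{(i)}$, multiplied by $P_i^\tr$ and $P_{i+1}^\tr$ respectively, are $-Q_i-Q_i^\tr=0$ and $Q_i-Q_i=0$. Since $P_i^\tr$ and $P_{i+1}^\tr$ have independent rows, $P\omega^{(i)}=0$. Finally, $\omega-\sum_i\omega^{(i)}$ is block diagonal and is annihilated by $P$, so it is zero.
\end{proof}

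\section{A Counterexample to the $K_{d+2}$-Maximality Conjecture}
\label{sec:main}

We construct a graph $G$ that is the union of $N$ copies of $K_{d+2}$, called \emph{bodies}, and that has nullity at least $N$ in every abstract $d$-rigidity matroid. We then combine two ingredients:
\begin{itemize}
\item a matroid in which $G$ is independent, although every copy of $K_{d+2}$ other than the bodies is a circuit;
\item a space of dependencies on $G$ that has dimension less than $N$, although it makes each of the $N$ bodies a circuit.
\end{itemize}
From now on we fix
\[
N=396,\quad\lambda=2^{405},\quad w=2\lambda+1,\quad k=d+2-w,
\]
and we assume that $d\ge2^{418}$ and $n\ge19d$. Then
\begin{equation}
\label{eq:par}
\lambda\ge(N+1)2^N,\qquad\lambda w=\binom w2,\qquad d\ge3000w .
\end{equation}

\subsection{The Graph}

The graph $K_{12}$ triangulates the orientable surface of genus six~\cite{Ringel}, with $44$ triangles. Take three disjoint copies of this triangulation. To avoid confusion with $K_n$, we call its vertices \emph{nodes} and its edges \emph{arcs}. Each arc lies in two triangles, and the $11$ triangles at a node form a cycle. Label the $36$ nodes by $\mathbb Z_{36}$ so that the three copies are the residue classes modulo $3$. Two nodes of one triangle then have cyclic distance at least $3$.

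Choose pairwise disjoint subsets of $[n]$, called \emph{parts}:
\begin{itemize}
\item a set $T_t$ of size $3w$ for each of the $132$ triangles $t$;
\item a set $X_f$ for each $f\in\mathbb Z_{36}$, of size $(d+2-6w)/2$, rounded down for even $f$ and up for odd $f$.
\end{itemize}
They use $18(d+2)+288w\le19d$ vertices. Put $T=\cup_tT_t$ and $A_f=X_f\cup X_{f+1}$. Then
\begin{equation}
\label{eq:sizes}
|T|=396w,\quad|A_f|=d+2-6w,\quad|X_f|\ge1497w .
\end{equation}

For each node $f$ and each arc at $f$, with triangles $t$ and $t'$ on its two sides, the set
\[
B=A_f\cup T_t\cup T_{t'}
\]
is a \emph{body at $f$}. It has $d+2$ vertices. Let $\B$ be the set of all $36\cdot11=N$ bodies. The \emph{wheel} $G_f$ is the union of the graphs $E(B)$ over the $11$ bodies at $f$, and $G=\cup_fG_f$.

\begin{lemma}
\label{lem:upper}
The graph $G$ has nullity at least $N$ in every abstract $d$-rigidity matroid on $E(K_n)$.
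\end{lemma}
\begin{proof}
We recall why a graph of maximum degree at most $d$ is independent. In a $K_{d+2}$-matroid, if $h\notin Y$, then $E(Y)$ and any $d$ edges from $h$ to $Y$ span $E(Y\cup\{h\})$. By induction, $E(Y)$ has rank at most $d|Y|-\binom{d+1}2$ for $|Y|\ge d$. If equality holds for $Y=[n]$, then any $d$ edges at a vertex $h$ increase the rank of $E([n]\setminus\{h\})$ by $d$. So every vertex of a circuit has degree more than $d$ in it.

By~(\ref{eq:par}) and~(\ref{eq:sizes}), the graph $H=E(T)\cup\bigcup_fE(X_f)$ is therefore independent. The wheels $G_{f-1}$ and $G_f$ share only the vertices of $X_f$, and two wheels that are not consecutive share only vertices of $T$. Hence every edge lying in two wheels belongs to $H$. Adding the wheels one at a time and using supermodularity, we obtain $\nu(G)\ge\sum_f\nu(G_f)$.

Each of the $11$ circuits $E(B)$ in $G_f$ has an edge that lies in none of the other ten, namely any edge between its parts $T_t$ and $T_{t'}$. Thus $\nu(G_f)\ge11$.
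\end{proof}

\subsection{The Stresses of the Graph}

For a set $K$ of $d+2$ vertices write $U_K=\C_k(K)$, a code of dimension $w$. Put
\[
Z=\sum_{B\in\B}\langle z_B\rangle,\qquad\overline U=\sum_{B\in\B}U_B .
\]

\begin{lemma}
\label{lem:bodies}
The sum of the spaces $\C_{d+2-2w}(B)$, $B\in\B$, is direct. In particular, $\dim Z=N$ and $\dim\overline U=Nw$. Moreover, $z_K\notin Z$ for every set $K\notin\B$ of size $d+2$.
\end{lemma}
\begin{proof}
For $j=d+2-2w$, condition~(\ref{eq:mds}) reads
\begin{equation}
\label{eq:hall}
|\cup_{B\in I}B|\ge d+2+2w(|I|-1),\quad\varnothing\ne I\subseteq\B .
\end{equation}
Suppose that all bodies of $I$ are at one node. If $|I|\le10$, they cover at least $|I|+1$ parts $T_t$, so their union has at least $d+2+3w(|I|-1)$ vertices. If $|I|=11$, the union has $d+2+27w$ vertices.

If $I$ contains bodies at two different nodes, then the union contains a body and one further part $X_f$. It then has at least $d+2+1497w$ vertices, whereas $2w(|I|-1)\le790w$. So~(\ref{eq:hall}) holds in all cases, and Lemma~\ref{lem:direct} applies.

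Now let $K\notin\B$. For $I\subseteq\B$, the union of $K$ and the bodies in $I$ has at least $d+2+|I|$ vertices. This is clear for $|I|\le1$, and it follows from~(\ref{eq:hall}) for $|I|\ge2$. Together with~(\ref{eq:hall}), this shows that $\B\cup\{K\}$ satisfies~(\ref{eq:mds}) with $j=d+1$. Hence $z_K\notin Z$.
\end{proof}

\begin{lemma}
\label{lem:stress}
For every subspace $U\subseteq\C_k$,
\[
S_k(G)\cap\Lambda^2U=\sum_{B\in\B}\Lambda^2(U\cap U_B).
\]
\end{lemma}
\begin{proof}
The right side is clearly contained in the left. Let $\omega\in S_k(G)\cap\Lambda^2U$, and put $Y_f=A_f\cup T$, so that $G\subseteq\cup_fE(Y_f)$. We apply Lemma~\ref{lem:ring} with $j=k$, the common set $T$, and the ring $(X_f)$. Here $\kappa=d+2-397w$, and $d\ge3000w$ gives
\[
|X_f|\le\frac{d+3-6w}{2}\le\frac{3(\kappa-4)}{5}\le3\lfloor\kappa/5\rfloor .
\]
Thus $\omega=\sum_f\omega_f$ with $\omega_f\in\Lambda^2\C_k(Y_f)$.

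\smallskip
\noindent\textbf{Claim:} If $h\in T_t$ and $f\notin t$, then row $h$ of $\omega_f$ is zero.
\smallskip

Let $Y^t=\cup_{f\in t}Y_f$. We check that $Y^t$ and the sets $Y_f$ with $f\notin t$ satisfy~(\ref{eq:mds}) for $j=k$. Note that $|Y_f|-k=391w$, and that each part $X_f$ has more than $2\cdot391w$ vertices. Let $J$ be a nonempty set of nodes outside $t$.
\begin{itemize}
\item Since $J\ne\mathbb Z_{36}$, the sets $Y_f$ with $f\in J$ cover at least $|J|+1$ of the parts $X_i$. Hence their union has at least $k+391w|J|$ vertices.
\item For $f\in J$, the nodes $f-1$ and $f+1$ are not both in $t$. So one of $X_f$ and $X_{f+1}$ is disjoint from $Y^t$. Each part $X_i$ lies in only two of the sets $Y_f$. Hence $\cup_{f\in J}Y_f$ has at least $391w|J|$ vertices outside $Y^t$.
\end{itemize}
By Lemma~\ref{lem:direct}, the sum of $\C_k(Y^t)$ and the spaces $\C_k(Y_f)$, $f\notin t$, is direct. All neighbours of $h$ in $G$ lie in $Y^t$. Thus row $h$ of $\omega$ lies in $\C_k(Y^t)$, and so does row $h$ of $\omega_f$ for $f\in t$. The claim follows.

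Let $t$ and $t'$ be distinct triangles at $f$ that are not consecutive around $f$. Then $f$ is their only common node. For $h\in T_t$ and $h'\in T_{t'}$ we have $hh'\notin G$, and the claim gives $(\omega_f)_{hh'}=\omega_{hh'}=0$. Together with the claim, this shows that $\omega_f\in S_k(G_f)$.

We apply Lemma~\ref{lem:ring} again, now with the common set $A_f$ and the ring of the $11$ parts $T_t$ around $f$. This time $\kappa=5w$ and $|T_t|=3w$. We conclude that $\omega=\sum_{B\in\B}\omega_B$ with $\omega_B\in\Lambda^2U_B$.

It remains to show that $\omega_B\in\Lambda^2U$. For $y\in\R^n$, the vector $\omega_By$ depends only on the linear functional that $y$ induces on $U_B$. The sum of the spaces $U_B$ is direct by Lemma~\ref{lem:bodies}. So we may replace $y$ by a vector $y'$ that induces the same functional on $U_B$ and zero on all the others. Then $\omega_By=\omega y'\in U$.
\end{proof}

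\subsection{A Submodular Function on Subcodes}

We need a submodular function that takes the value $\binom w2-1$ on $U_K$ when $K$ is not a body, and that is at least $\lambda\dim U$ on every subspace $U$ of $\overline U$.

Define $\gamma(0)=0$, $\gamma(1)=1$, and
\[
\gamma(i+1)-\gamma(i)=2^{\min\{i-1,N\}}\qquad(i\ge1).
\]
This function is increasing and convex, its increments are at most $2^N$, and $\gamma(i+1)=2^i$ for $0\le i\le N$. For a subspace $W\subseteq\R^n$ put
\[
\psi(W)=\begin{cases}0,&\text{if }W\subseteq Z,\\ \gamma(\dim W),&\text{otherwise.}\end{cases}
\]

\begin{lemma}
\label{lem:psi}
The function $\psi$ is monotone and supermodular.
\end{lemma}
\begin{proof}
Monotonicity is clear. It also gives the supermodular inequality for $W$ and $W'$ when one of them lies in $Z$. If $W\cap W'\not\subseteq Z$, the inequality follows from the convexity of $\gamma$.

In the remaining case, $W\cap W'$ lies in $Z$ but neither $W$ nor $W'$ does. Let $a$, $b$, and $i$ be the dimensions of $W$, $W'$, and $W\cap W'$. Then $i\le N$ and $a,b\ge i+1$. Convexity gives
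\[
\gamma(a+b-i)+\gamma(i+1)\ge\gamma(a)+\gamma(b+1).
\]
Since $\gamma(b+1)-\gamma(b)\ge2^i=\gamma(i+1)$, we obtain $\gamma(a+b-i)\ge\gamma(a)+\gamma(b)$, as required.
\end{proof}

For a subspace $U\subseteq\C_k$ define
\begin{align*}
U^\flat&=\{z\in\R^n:\ z,Dz,\ldots,D^{w-1}z\in U\},\\
\theta(U)&=\lambda\dim U-\psi(U^\flat).
\end{align*}

\begin{lemma}
\label{lem:theta}
The function $\theta$ is submodular and has the following properties.
\begin{itemize}
\item[(a)] If $\dim U<w$, then $\theta(U)=\lambda\dim U$.
\item[(b)] If $\dim U\ge w$, then $\theta(U)\ge\lambda w-1$.
\item[(c)] If $|K|=d+2$ and $K\notin\B$, then $\theta(U_K)=\lambda w-1$.
\item[(d)] For every $U$, we have $\theta(U)\ge\lambda\dim(U\cap\overline U)$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $(U\cap V)^\flat=U^\flat\cap V^\flat$ and $(U+V)^\flat\supseteq U^\flat+V^\flat$. So $\theta$ is submodular by Lemma~\ref{lem:psi}.

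For a subspace $W\subseteq\R^n$, let $W_0=0$ and
\[
W_i=W+DW+\cdots+D^{i-1}W\qquad(i\ge1).
\]
Put $e_i=\dim W_i-\dim W_{i-1}$. Multiplication by $D$ maps $W_i/W_{i-1}$ onto $W_{i+1}/W_i$. Hence $e_1\ge e_2\ge\cdots$, and so
\begin{align}
\dim W_w&\ge\dim W+(w-1)e_w,\label{eq:low}\\
\dim W_{2w}&\le\dim W_w+w\,e_w.\label{eq:high}
\end{align}

First let $W=U^\flat$, so that $W_w\subseteq U$, and suppose that $W\ne0$. If $e_w=0$, then $W_w$ is invariant under $D$. As the $\alpha_h$ are distinct, it then contains a vector of weight one, which is impossible in $\C_k$. So $e_w\ge1$, and~(\ref{eq:low}) gives
\[
\dim U^\flat\le\dim U-w+1\quad\text{whenever }U^\flat\ne0 .
\]
This proves (a). For $\dim U\ge w$ it gives $\psi(U^\flat)\le1+2^N(\dim U-w)$, which proves (b). Together with~(\ref{eq:string}) it gives $U_K^\flat=\langle z_K\rangle$, so (c) follows from Lemma~\ref{lem:bodies}.

For (d), let $s=\dim U-\dim(U\cap\overline U)$. We must show that $\psi(U^\flat)\le\lambda s$. Take $W=(U+\overline U)^\flat$. This space contains $U^\flat$ and $Z$, and $\dim W_w\le Nw+s$.
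\begin{itemize}
\item If $s\ge w$, then $\dim W\le Nw+s\le(N+1)s$.
\item Let $s<w$. By~(\ref{eq:string}) and Lemma~\ref{lem:bodies}, $\dim W_{2w}\ge2Nw$. So~(\ref{eq:high}) gives $we_w\ge Nw-s$, and hence $e_w\ge N$. Now~(\ref{eq:low}) gives $\dim W\le N+s$.
\end{itemize}
If $s=0$, it follows that $W=Z$, and so $\psi(U^\flat)=0$. If $s\ge1$, then $\dim U^\flat\le(N+1)s$ in both cases. By~(\ref{eq:par}), $\psi(U^\flat)\le2^N(N+1)s\le\lambda s$.
\end{proof}

\subsection{Making All Other Cliques Into Circuits}

For $F\subseteq E(K_n)$ define
\begin{equation}
\label{eq:nu1}
\nu_1(F)=\max_{U\subseteq\C_k}\Big(\dim\big(S_k(F)\cap\Lambda^2U\big)-\theta(U)\Big).
\end{equation}
This adapts to subspaces the classical construction of a matroid from a submodular function~\cite{Edmonds}.

\begin{lemma}
\label{lem:M1}
The function $\nu_1$ is the nullity function of a matroid $M_1$ with the following properties. Here $K$ is any set of $d+2$ vertices.
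\begin{itemize}
\item[(a)] The graph $G$ is independent.
\item[(b)] If $K\notin\B$, then $E(K)$ is dependent.
\item[(c)] For $e\in E(K)$, the set $E(K)\setminus\{e\}$ is independent. It stays independent when at most $k$ edges at one vertex $h\notin K$ are added.
\end{itemize}
\end{lemma}
\begin{proof}
Since $\theta\ge0$ and $\theta(0)=0$, we have $\nu_1\ge0$ and $\nu_1(\varnothing)=0$. Write $S(F,U)=S_k(F)\cap\Lambda^2U$. Adding an edge to $F$ increases $\dim S(F,U)$ by $0$ or $1$, so the same is true of $\nu_1$. Moreover,
\begin{align*}
S(F,U)\cap S(F',U')&=S(F\cap F',U\cap U'),\\
S(F,U)+S(F',U')&\subseteq S(F\cup F',U+U').
\end{align*}
Apply these relations to subspaces $U$ and $U'$ that attain the maximum for $F$ and $F'$. As $\theta$ is submodular, $\nu_1$ is supermodular. Thus $M_1$ is a matroid.

Below we use that $\binom u2\le\lambda u$ for $0\le u\le w$.

(a) Let $u_B=\dim(U\cap U_B)\le w$. By Lemmas~\ref{lem:stress}, \ref{lem:bodies}, and~\ref{lem:theta}(d),
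\begin{align*}
\dim S(G,U)&\le\sum_B\binom{u_B}2\le\lambda\sum_Bu_B\\
&\le\lambda\dim(U\cap\overline U)\le\theta(U).
\end{align*}

(b) Take $U=U_K$ in~(\ref{eq:nu1}). By Lemma~\ref{lem:theta}(c), $\nu_1(E(K))\ge\binom w2-(\lambda w-1)=1$.

(c) Let $F=E(K)\setminus\{e\}$ and $u=\dim(U\cap U_K)$. Then $S(F,U)\subseteq\Lambda^2(U\cap U_K)$. If $u<w$, then $\binom u2\le\lambda u\le\theta(U)$ by Lemma~\ref{lem:theta}(a) and (b).

Let $u=w$. The coordinates at the two ends of $e$ are independent functionals on the MDS code $U_K$. So some element of $\Lambda^2U_K$ is nonzero on $e$, and
\[
\dim S(F,U)\le\binom w2-1\le\theta(U).
\]
Hence $\nu_1(F)=0$.

Finally, add at most $k$ edges at $h\notin K$. Row $h$ of any stress of the new graph is a word of $\C_k$ of weight at most $k$, and so it is zero. Therefore neither $S_k(F)$ nor $\nu_1(F)$ changes.
\end{proof}

\subsection{Making the Bodies Into Circuits}

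A \emph{cell} is the set of all edges inside one part, or the set of all edges between two parts. The graph $G$ is a union of cells, and each of them lies in at least two bodies (Table~\ref{tab:cells}).

\begin{table}[htb]
\centering
\begin{tabular}{|l|l|}
\hline
Cell of $G$ & Bodies containing it\\
\hline
inside $X_f$ & the $22$ bodies at $f-1$ and $f$\\
between $X_f$ and $X_{f+1}$ & the $11$ bodies at $f$\\
inside $T_t$ & two bodies at each node of $t$\\
between $T_t$ and $X_f$ or $X_{f+1}$, $f\in t$ & two consecutive bodies at $f$\\
between $T_t$ and $T_{t'}$, across an arc & one body at each end of the arc\\
\hline
\end{tabular}
\caption{The cells of $G$.}
\label{tab:cells}
\end{table}

We can therefore choose vectors $y_B\in\R^{E(K_n)}$, for $B\in\B$, that are constant on each cell and satisfy
\[
\supp(y_B)=E(B),\qquad\sum_{B\in\B}y_B=0 .
\]
On the cell inside $X_f$ we give $y_B$ the value $1$ if $B$ is at $f$, and the value $-1$ if $B$ is at $f-1$. On the other cells any such choice will do. Let $\Omega$ be the span of the vectors $y_B$. Then
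\begin{equation}
\label{eq:omega}
\dim\Omega\le N-1 .
\end{equation}

\begin{lemma}
\label{lem:omega}
Let $|K|=d+2$, and let $y\in\Omega$ be nonzero with $\supp(y)\subseteq E(K)$. Then $K\in\B$ and $y$ is a multiple of $y_K$.
\end{lemma}
\begin{proof}
Write $y=\sum_Bc_By_B$. If a cell lies in exactly two bodies $B$ and $B'$, then $y$ vanishes on it if and only if $c_B=c_{B'}$. If $y$ is nonzero on a cell, then $K$ contains the parts that define the cell.

\smallskip
\noindent\textbf{Case 1:} For every $f$, all bodies at $f$ have the same coefficient $c_f$.
\smallskip

We show that this is impossible. Since $y\ne0$, the cyclic sequence $(c_f)$ is not constant, so it changes value at least twice. On the cell inside $X_f$, the vector $y$ equals $11(c_f-c_{f-1})$. Thus $K$ contains $X_f$ whenever $c_f\ne c_{f-1}$. Three of these parts have more than $d+2$ vertices, so there are exactly two changes.

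In particular, $(c_f)$ does not have period $3$, and so it is not constant on one of the three copies of $K_{12}$. At least $11$ arcs of that copy join nodes with different coefficients. For each of them, $y$ is nonzero on the cell across the arc. Hence $K$ contains at least three parts $T_t$, and
\[
|K|\ge(d+1-6w)+9w>d+2,
\]
a contradiction.

\smallskip
\noindent\textbf{Case 2:} The bodies at some node $f$ do not all have the same coefficient.
\smallskip

Going around $f$, the coefficient changes at two distinct triangles $t$ and $t'$, at least. So $K$ contains $A_f\cup T_t\cup T_{t'}$, and by its size $K$ equals this set. Since $K$ contains no $A_{f'}$ with $f'\ne f$, the bodies at each other node $f'$ have a common coefficient $c_{f'}$.

Consider the copy of $K_{12}$ that contains $f$. The vector $y$ vanishes on the cell across every arc, except possibly across an arc shared by $t$ and $t'$. Such an arc is incident with $f$. So the other $11$ nodes of this copy have one common coefficient $c$, and every body at $f$ other than $K$ has coefficient $c$ too.

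By the assumption of this case, $K$ must be a body at $f$. The vector $y-(c_K-c)y_K$ is supported in $E(K)$, and its coefficients are constant at every node. By Case 1 it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $F\subseteq E(K_n)$, let $\nu_0(F)$ be the dimension of the space of vectors in $\Omega$ that are supported in $F$. This function is monotone and supermodular. Following the dual form of matroid union, define
\[
\nu(F)=\max_{F'\supseteq F}\big(\nu_1(F')+\nu_0(F')-|F'\setminus F|\big).
\]
Taking $F'=F$ shows that $\nu\ge\nu_1+\nu_0\ge0$. Adding an edge to $F$ increases $\nu$ by $0$ or $1$. Taking the union and the intersection of two maximizers shows that $\nu$ is supermodular.

\smallskip
\noindent\textbf{Claim:} If $|K|=d+2$, $e\in E(K)$, and $F=E(K)\setminus\{e\}$, then $\nu(F)=0$.
\smallskip

Let $r_1$ be the rank function of $M_1$. We must show that
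\begin{equation}
\label{eq:need}
r_1(F')\ge|F|+\nu_0(F')\quad\text{for all }F'\supseteq F .
\end{equation}
\begin{itemize}
\item If $\nu_0(F')=0$, this follows from Lemma~\ref{lem:M1}(c).
\item Suppose that some $y\in\Omega$ supported in $F'$ is nonzero on an edge at a vertex $h\notin K$. As $y$ is constant on cells, $F'$ has at least $3w-1\ge N$ edges at $h$. Since $N\le k$, Lemma~\ref{lem:M1}(c) gives $r_1(F')\ge|F|+N$. Now~(\ref{eq:need}) follows from~(\ref{eq:omega}).
\item Otherwise, Lemma~\ref{lem:omega} shows that $K\in\B$, that $E(K)\subseteq F'$, and that $\nu_0(F')=1$. By Lemma~\ref{lem:M1}(a), $r_1(F')\ge|E(K)|=|F|+1$.
\end{itemize}
This proves the claim.

By monotonicity, $\nu(\varnothing)=0$. So $\nu$ is the nullity function of a matroid $M$. Every $E(K)$ with $|K|=d+2$ is dependent in $M$, by Lemma~\ref{lem:M1}(b) if $K\notin\B$, and because of the vector $y_K$ if $K\in\B$. By the claim it is a circuit. Hence $M$ is a $K_{d+2}$-matroid.

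For $F'\supseteq G$, Lemma~\ref{lem:M1}(a) gives $\nu_1(F')\le|F'\setminus G|$. With~(\ref{eq:omega}) we obtain $\nu(G)\le N-1$. So $G$ contains an independent set of $M$ with $|G|-N+1$ edges. By Lemma~\ref{lem:upper}, this set is dependent in every abstract $d$-rigidity matroid.

Finally, suppose that $M'$ is the unique maximal $K_{d+2}$-matroid on $E(K_n)$. The poset is finite, so $\mathcal R_d\preceq M'$ and $M\preceq M'$. By the first relation, $M'$ has rank $dn-\binom{d+1}2$, and so it is an abstract $d$-rigidity matroid. By the second, the set just found is independent in $M'$. This is a contradiction.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

In high dimensions, requiring every copy of $K_{d+2}$ to be a circuit does not single out a freest matroid. The obstruction is a union of cliques that covers each of its edges at least twice, yet satisfies the MDS Condition with room to spare.

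Two questions remain. The first is to find the least $d$ for which uniqueness fails. It is at least $4$ by~\cite{CJT1}, and our bound is large mainly because of the factor $2^N$ in the function $\gamma$. The second is the conjecture of Graver and Whiteley that a unique maximal element exists among abstract $d$-rigidity matroids.

\section*{Appendix}

\subsection*{Relation With the Combinatorial Rank Formula}

A sequence $F_1,\ldots,F_s$ of copies of $K_{d+2}$ in $K_n$ is \emph{proper} if each $F_i$ has an edge outside $F_1\cup\cdots\cup F_{i-1}$. For a graph $F$, let
\[
\val_d(F)=\min\big(|F\cup F_1\cup\cdots\cup F_s|-s\big),
\]
where the minimum is over all proper sequences, including the empty one. The main theorem of~\cite{CJT2} says that $\val_3$ is the rank function of the generic $C_2^1$-cofactor matroid.

For every $d$, Jackson and Tanigawa~\cite[Section 1]{JT} proved two facts. First, $\val_d$ is an upper bound on the rank function of every $K_{d+2}$-matroid. Second, if $\val_d$ is submodular, then it is the rank function of the unique maximal $K_{d+2}$-matroid.

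\begin{corollary}
Let $d\ge2^{418}$ and $n\ge19d$. Then $\val_d$ is not submodular on $E(K_n)$. Moreover, $\val_d(G)$ is strictly larger than the rank of $G$ in every abstract $d$-rigidity matroid, including the generic rigidity and cofactor matroids.
\end{corollary}
\begin{proof}
The first assertion follows from the second fact and Theorem~\ref{thm:main}. The first fact, applied to $M$, gives $\val_d(G)\ge|G|-N+1$. By Lemma~\ref{lem:upper}, the rank of $G$ in an abstract $d$-rigidity matroid is at most $|G|-N$.
\end{proof}

\end{document}
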